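% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification\magstep1
\NoRunningHeads
\NoBlackBoxes
\TagsOnLeft

\topmatter
\title Automorphisms of ascending HNN extensions of free abelian groups: Jordan blocks and finiteness lengths
\endtitle
\abstract\nofrills{}
Andrew, Hughes and Valiunas characterized the ascending HNN extensions of $\Bbb Z^N$ that have a finitely generated outer automorphism group, and asked about the higher finiteness properties of these automorphism groups.

We answer their question with a formula for the finiteness length in terms of the Jordan form of the defining matrix. Every length occurs. The formula is deduced from the computation of the finiteness length of the centralizer of an arbitrary nilpotent matrix over a ring of $S$-integers.
\endabstract
\endtopmatter

\document
\baselineskip 12pt

The outer automorphism group of a polycyclic group is arithmetic [Ba-Gr], and hence of type $F_\infty$. Among the simplest solvable groups that are not polycyclic are the ascending HNN extensions
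$$G_A=\langle \Bbb Z^N,t \mid tvt^{-1}=Av,\ v\in \Bbb Z^N\rangle,$$
where $A$ is an integer matrix with $|\det A|>1$. Together with the polycyclic groups $G_A$, for which $\det A=\pm1$, they form the class of metabelian Leary-Minasyan groups.

Andrew, Hughes and Valiunas [AHV] found that $Out(G_A)$ need not be finitely generated. They proved that it is finitely generated precisely when, for every eigenvalue of $A$ that is not an algebraic unit, the sizes of the Jordan blocks fill an interval $1,\ldots,r$. In the introduction to [AHV] they ask which further finiteness properties $Out(G_A)$ must have when it is finitely generated. In particular, they ask whether for each $n$ it can be of type $F_n$ and not of type $F_{n+1}$.

We determine these properties for every $A$ (theorem 5.2). Suppose that a non-unit eigenvalue has $m_d$ Jordan blocks of size $d$, and that the largest size is $r\geq2$. The length contributed by this eigenvalue is $\min(m_1,\ldots,m_{r-1})$, with one exception: if the minimum is 1 and no two consecutive terms of $m_1,\ldots,m_r$ are both 1, the length is 2. If $n$ is the least contribution of an eigenvalue, then $Out(G_A)$ is of type $F_n$ and not of type $FP_{n+1}$. If no eigenvalue contributes, $Out(G_A)$ is of type $F_\infty$. Every $n$ occurs (corollary 5.3).

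Behind this formula is a theorem on $S$-arithmetic subgroups of the centralizer of a nilpotent matrix (theorem 5.1). Such a centralizer is in general not reductive. For non-reductive groups, Abels [Ab] gave a criterion for finite presentability, and Tiemeyer [Ti] reduced the higher finiteness properties to a problem over local fields. Abels and Brown [Ab-Br] computed the finiteness lengths of a family of triangular groups, and further families were treated by Witzel [Wi] and Schesler [Sc]. In view of [Ti], the theorem of Abels and Brown amounts to the case of a nilpotent matrix of rank one over $\Bbb Z[1/p]$.

In the first section we pass from automorphisms to centralizers. In section 2 we prove the lower bound. We decompose the centralizer into block versions of Abels' groups, and let these act on complexes of lattices. In section 3 we prove the upper bound, by combining actions on several trees with a cochain that takes values in the local field. Section 4 deals with the exceptional case, where the answer comes from the geometry of nilpotent orbits and from a 3-form of Chern-Simons type. The last section contains the main theorems and examples.

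\vglue 1.5pc
\centerline{\bf \S1. Automorphisms and centralizers of nilpotent matrices}
\medskip

A {\it Jordan type} is a sequence $m=(m_1,\ldots,m_r)$ of non-negative integers with $m_r>0$. We say that a group has {\it finiteness length} $n$ if it is of type $F_n$ and not of type $FP_{n+1}$, and finiteness length $\infty$ if it is of type $F_\infty$.

\proclaim{Definition 1.1} Let $m$ be a Jordan type. If $r=1$ we set $\phi(m)=\infty$. If $r\geq2$ we set $\mu=\min(m_1,\ldots,m_{r-1})$, and
$$\phi(m)=\cases 2 & \text{if $\mu=1$ and there is no $d<r$ with $m_d=m_{d+1}=1$,}\\ \mu & \text{otherwise.}\endcases$$
For a commutative ring $R$ let $J_d=R[x]/(x^d)$, $V_d=R^{m_d}$ and $M=\bigoplus_d V_d\otimes J_d$. We denote $E=End_{R[x]}(M)$, and $\bold C_m(R)=E^\times$.
\endproclaim

Thus $\bold C_m$ is the centralizer of a nilpotent matrix that has $m_d$ Jordan blocks of size $d$. For an eigenvalue $\lambda$ of $A$, let $m(\lambda)$ be the Jordan type of $A$ at $\lambda$. Let $R_\lambda$ be the ring of $S$-integers of $\Bbb Q(\lambda)$, where $S$ is the set of primes that divide $\lambda$. This set is empty exactly when $\lambda$ is a unit.

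We use the following standard facts ([Bi],[Ge]). The properties $F_n$ and $FP_n$ are commensurability invariants, and they pass to extensions and to retracts. If a normal subgroup is of type $F_\infty$, then the group has one of these properties if and only if the quotient does. The description of $Aut(G_A)$ in the next proof is the one in [AHV].

\proclaim{Proposition 1.2} Suppose that $|\det A|>1$. Each of the groups $Out(G_A)$ and $Aut(G_A)$ is of type $F_n$ if and only if $\bold C_{m(\lambda)}(R_\lambda)$ is of type $F_n$ for every eigenvalue $\lambda$ of $A$. The same holds for $FP_n$.
\endproclaim

\demo{Proof} We have $G_A=K\rtimes\langle t\rangle$, where $K=\bigcup_j A^{-j}\Bbb Z^N$. No non-trivial power of $A$ is unipotent, so $K$ is the Fitting subgroup. An automorphism of $G_A$ therefore restricts to an element of $GL_N(\Bbb Q)$ that conjugates $A$ to $A^{\pm1}$, and the determinant excludes $A^{-1}$. Let $C$ be the automorphism group of the $\Bbb Z[t^{\pm1}]$-module $K$. Then $Aut(G_A)=K\rtimes C$, and
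$$Out(G_A)=\big(K/(1-A)K\big)\rtimes \big(C/\langle A\rangle\big).$$
The group $K/(1-A)K$ is a quotient of $\Bbb Z^N$, so $Out(G_A)$ and $C$ have the same finiteness properties. The group $G_A$ is of type $F_\infty$, and its center is contained in $\Bbb Z^N$. Hence $Inn(G_A)$ is of type $F_\infty$, and $Aut(G_A)$ has the same finiteness properties as well.

Let $f$ be the minimal polynomial of $\lambda$, and let $F=\Bbb Q(\lambda)$. Since $f$ is separable, $t\mapsto\lambda+x$ defines isomorphisms $\Bbb Q[t]/(f^d)\to F[x]/(x^d)$. So the $\Bbb Q[t]$-module $\Bbb Q^N$ contains, and is spanned over $\Bbb Q$ by,
$$K'=\bigoplus_\lambda\bigoplus_d \big(R_\lambda[x]/(x^d)\big)^{m_d(\lambda)},$$
where $\lambda$ runs over representatives of the Galois orbits of eigenvalues. The identity $\lambda^{-1}=\sum_{j}t^{-j-1}x^j$ shows that $K'$ is a finitely generated $\Bbb Z[t^{\pm1}]$-module. So is $K$, and therefore $qK\subset K'\subset q^{-1}K$ for some positive integer $q$.

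The groups $K/q^2K$ and $K'/q^2K'$ are finite. It follows that the stabilizers of $K$ and of $K'$ in $Aut_{\Bbb Q[t]}(\Bbb Q^N)$ are commensurable. The first is $C$, and the second is $\prod_\lambda \bold C_{m(\lambda)}(R_\lambda)$. \qed
\enddemo

From here to the end of section 4, $F$ is a number field, $S$ is a non-empty finite set of finite places, and $R$ is the ring of $S$-integers. We fix a Jordan type $m$ with $r\geq2$, and write $\bold C=\bold C_m$ and $\Gamma=\bold C(R)$. The letter $k$ stands for the completion of $F$ at a place in $S$, with valuation $\nu$, valuation ring $\Cal O$ and uniformizer $\varpi$.

Let $P$ be a locally compact group, and let $\Omega\subset P$ be a compact set that contains $1$. The Rips complex $\Cal R_\Omega(P)$ is the simplicial set of tuples $(g_0,\ldots,g_j)$ for which all the elements $g_i^{-1}g_{i'}$ lie in $\Omega$. Following Abels and Tiemeyer [Ab-Ti], $P$ is of type $CP_n$ if for every $\Omega_0$ there is some $\Omega\supset\Omega_0$ such that $\Cal R_{\Omega_0}(P)\to\Cal R_\Omega(P)$ is zero on reduced integral homology in degrees less than $n$. Type $C_n$ is defined in the same way with homotopy groups. We need the following known results.

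\proclaim{Theorem 1.3}
\roster
\item"{(1)}" {\rm([Ti])} An $S$-arithmetic subgroup of a linear algebraic $F$-group $\bold G$ is of type $F_n$ (resp.\ $FP_n$) if and only if $\bold G(F_v)$ is of type $C_n$ (resp.\ $CP_n$) for every $v\in S$.
\item"{(2)}" {\rm([Ab-Ti])} A locally compact group and a closed cocompact subgroup have the same properties $C_n$ and $CP_n$. Type $C_2$ is equivalent to compact presentability. A group that acts on an $(n-1)$-connected simplicial complex, with compact open stabilizers and finitely many orbits of simplices, is of type $C_n$.
\item"{(3)}" {\rm([Bo-Se1],[Bo-Se2])} Arithmetic groups, and the groups $GL_n(R)$, are of type $F_\infty$.
\endroster
\endproclaim

We write elements of $E$ as block matrices. The block $(i,j)$ maps $V_j\otimes J_j$ to $V_i\otimes J_i$. Its entries are polynomials modulo $x^i$, which are divisible by $x^{i-j}$ if $i>j$. We give a monomial $x^n$ in this block the degree $2n-i+j$. This is a grading of the algebra $E$ by non-negative integers.

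The degree 0 part of $g\in E$ consists of maps $g_d\in End(V_d)$, and $g$ is invertible exactly when all of these are. Hence $\bold C$ is the semidirect product of $\bold L=\prod_d GL(V_d)$ with a unipotent group, whose Lie algebra $\frak n$ is the part of $E$ of positive degree.

The degree 1 part of $g$ consists of the constant terms $u_d(g)\in Hom(V_{d+1},V_d)$ of the blocks $(d,d+1)$, and of the coefficients $v_d(g)\in Hom(V_d,V_{d+1})$ of $x$ in the blocks $(d+1,d)$. They satisfy
$$u_d(gh)=g_du_d(h)+u_d(g)h_{d+1},\qquad v_d(gh)=g_{d+1}v_d(h)+v_d(g)h_d. \tag 1.1$$

For $a\geq0$ and $b\geq1$, let $\bold Q_{a,b}$ be the group of matrices
$$\pmatrix I_b&v&z\\0&g&u\\0&0&I_b\endpmatrix,\qquad g\in GL_a. \tag 1.2$$
The upper triangular matrices in $\bold Q_{a,1}$ form Abels' group of size $a+2$. The groups $\bold Q_{a,b}$ appear in $\bold C$ in two ways.

\proclaim{Lemma 1.4}
\roster
\item"{(1)}" Over any commutative ring, restriction to $xM$ maps $\bold C_{(m_1,\ldots,m_r)}$ onto $\bold C_{(m_2,\ldots,m_r)}$. The kernel is $\bold Q_{m_1,b}$, where $b=m_2+\ldots+m_r$.
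\item"{(2)}" Suppose that $\mu\geq1$. Let $d<r$ and $a=m_d$, and let $e$ be the first basis vector of $V_{d+1}$. There is an embedding $\bold Q_{a,1}\to\bold C$, defined over $\Bbb Z$, under which the image $\hat g$ of the matrix (1.2) satisfies
$$\hat g_d=g,\quad \hat g_{d+1}=1,\quad u_d(\hat g)=u\otimes e^*,\quad v_d(\hat g)=e\otimes v.$$
\endroster
\endproclaim

\demo{Proof} (1) We have $xJ_i\cong J_{i-1}$. Restriction deletes the first block row and column, and reduces the $i$-th block row modulo $x^{i-1}$. It is therefore onto. An element of the kernel has an invertible block $g$ in position $(1,1)$. For $i,j\geq2$ its blocks in positions $(1,j)$, $(i,1)$ and $(i,j)$ are $u_j$, $x^{i-1}v_i$ and $\delta_{ij}+x^{i-1}z_{ij}$, with arbitrary constant matrices $u_j,v_i,z_{ij}$. Two such elements multiply by the rule
$$(g,u,v,z)(g',u',v',z')=(gg',\,gu'+u,\,vg'+v',\,z+z'+vu'),$$
which is the multiplication of the matrices (1.2).

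(2) Let $Y=J_{d+1}\oplus J_{d-1}$, where $J_0=0$. We realize $Y$ as a summand of $M$, using the first basis vectors of $V_{d\pm1}$. Define $\iota:J_d\to Y$ and $\pi:Y\to J_d$ by $\iota(f)=(xf,f)$ and $\pi(f,f')=f-xf'$. Then $\pi\iota=0$. We let $\hat g$ act on $(V_d\otimes J_d)\oplus Y$ by
$$\pmatrix g\otimes1&u\otimes\pi\\ v\otimes\iota&1+z\,\iota\pi\endpmatrix,$$
and by the identity on the other summands. Since $\pi\iota=0$, these matrices multiply by the same rule. \qed
\enddemo

\vglue 1.5pc
\centerline{\bf \S2. Complexes of lattices and the lower bound}
\medskip

By lemma 1.4, $\Gamma$ is built by successive extensions from groups $\bold Q_{a,b}(R)$ and a general linear group. In this section we show that $\bold Q_{a,b}(R)$ is of type $F_a$, whatever the value of $b$. As in [Ab-Br], we filter a complex of lattices and examine the links. The next lemma, which controls these links, is related to the sphericity results of [Ab-Ab]. Its proof uses Quillen's method of fibers [Qu].

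Every space is $(-2)$-connected by convention. The join of an $i$-connected complex and a $j$-connected complex is $(i+j+2)$-connected.

\proclaim{Lemma 2.1} Let $V$ be a finite vector space, let $H_0\subset H$ be proper subspaces, and let $n=\dim V/H_0$. The poset $\Cal P(V,H_0,H)$ of subspaces $D$ with $D\cap H_0=0$ and $D\not\subset H$ is $(n-2)$-connected.
\endproclaim

\demo{Proof} We argue by induction on $n$, and write $\Cal P$ for the poset. Let $\Cal I$ be the poset of non-empty subsets of $V\setminus H$ that are linearly independent modulo $H_0$. The complement of a proper subspace is a spanning set, so $\Cal I$ is the face poset of the independence complex of a matroid of rank $n$. Such a complex is $(n-2)$-connected [Bj].

We order the disjoint union $\Cal I\sqcup\Cal P$ by declaring $I<D$ if $I\subset D$. The map that sends $I$ to its span deformation retracts this poset onto $\Cal P$.

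We now build the same poset from $\Cal I$, adding the elements $D\in\Cal P$ in order of decreasing dimension. When $D$ is added, its link is $\Cal I_{<D}*\Cal P_{>D}$. The first factor comes from the matroid on $D\setminus H$, so it is $(\dim D-2)$-connected. The second factor is empty if $\dim D=n$. Otherwise it is $\Cal P(V/D,H_0',H_0')$, where $H_0'$ is the image of $H_0$. In both cases it is $(n-\dim D-2)$-connected. Hence every link is $(n-2)$-connected, and so is $\Cal I\sqcup\Cal P$. \qed
\enddemo

\proclaim{Proposition 2.2} The group $\bold Q_{a,b}(k)$ is of type $C_a$.
\endproclaim

\demo{Proof} Let $W\subset U\subset k^{a+2b}$ be the spans of the first $b$ and the first $a+b$ basis vectors. Let $L_0\subset W$ and $L_1\subset k^{a+2b}/U$ be the standard $\Cal O$-lattices. Let $\Cal Y$ be the poset of lattices $\Lambda\subset k^{a+2b}$ that contain $L_0$, and whose image modulo $U$ is $L_1$. It is closed under sums, so its order complex $|\Cal Y|$ is contractible. A lattice that lies between two members of $\Cal Y$ belongs to $\Cal Y$.

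Let $Y\subset|\Cal Y|$ be the subcomplex of chains $\Lambda_0\subset\ldots\subset\Lambda_j$ with $\varpi\Lambda_j\subset\Lambda_0$. We first check that $Y$ is contractible. We add the remaining chains according to their endpoints $\Lambda\subset\Lambda'$, in order of increasing length of $T=\Lambda'/\Lambda$. Let $I$ be the order complex of the proper non-zero submodules of $T$. Each step attaches the join of the edge $[\Lambda,\Lambda']$ with $I$, along $\partial[\Lambda,\Lambda']*I$. Here $\varpi T\neq0$, and by Nakayama's lemma the inclusions $T'\subset T'+\varpi T\supset\varpi T$ contract $I$. So the homotopy type does not change.

Let $h(\Lambda)$ be the length of $(\Lambda\cap W)/L_0$, and let $X\subset Y$ be the full subcomplex on the vertices with $h=0$. Such a lattice has a basis that forms the columns of a matrix (1.2). Hence $\bold Q_{a,b}(k)$ acts transitively on the vertices of the locally finite complex $X$, with compact open stabilizers. By theorem 1.3 it is enough to prove that $X$ is $(a-1)$-connected.

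We label a simplex of $Y$ that is not in $X$ by the pair $(\Lambda,\Lambda')$, where $\Lambda'$ is its largest vertex and $\Lambda$ is its smallest vertex with $h(\Lambda)=h(\Lambda')$. Let $l\geq0$ be the dimension of $\Lambda'/\Lambda$ over the residue field. We add the simplices to $X$ one label at a time, in the lexicographic order of $(h(\Lambda'),l)$. Let $\Theta$ be the order complex of
$$\{\Lambda''\in\Cal Y \mid \varpi\Lambda'\subset\Lambda''\subset\Lambda,\ h(\Lambda'')<h(\Lambda)\}.$$
If $l=0$, the step attaches a cone along $\Theta$. If $l\geq1$, it attaches $[\Lambda,\Lambda']*I*\Theta$ along $\partial[\Lambda,\Lambda']*I*\Theta$, where $I$ is the Tits building of $\Lambda'/\Lambda$. By the Solomon-Tits theorem $I$ is $(l-3)$-connected. So in both cases a contractible complex is attached along the join of $\Theta$ with an $(l-2)$-connected complex.

To examine $\Theta$, set $L=\Lambda\cap W=\Lambda'\cap W$ and $\bar\Lambda=\Lambda/(\varpi\Lambda'+L_0)$. Let $\bar U$ be the kernel of the surjection $\bar\Lambda\to L_1/\varpi L_1$, and let $\bar L\subset\bar U$ be the image of $L$. Since $L\neq L_0$, Nakayama's lemma gives $\bar L=L/(\varpi L+L_0)\neq0$. For the same reason the image of $L_0$ in $\Lambda'/\varpi\Lambda'$ has dimension at most $b-1$. Therefore
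$$\dim\bar U\ \geq\ (a+2b)-(b-1)-l-b\ =\ a+1-l.$$
The vertices of $\Theta$ correspond to the subspaces $D\subset\bar\Lambda$ with $D+\bar U=\bar\Lambda$ and $\bar L\not\subset D$. Passing to annihilators identifies $\Theta$ with the order complex of $\Cal P(\bar\Lambda^*,\bar U^\perp,\bar L^\perp)$. By lemma 2.1 it is $(a-1-l)$-connected.

Every attachment is thus along an $(a-1)$-connected complex, and the pair $(Y,X)$ is $a$-connected. As $Y$ is contractible, $X$ is $(a-1)$-connected. \qed
\enddemo

\proclaim{Corollary 2.3} $\Gamma$ is of type $F_\mu$.
\endproclaim

\demo{Proof} By repeated use of part (1) of lemma 1.4, $\Gamma$ has a normal series whose factors are $GL_{m_r}(R)$ and groups $\bold Q_{m_d,b_d}(R)$, $1\leq d<r$. All of them are of type $F_\mu$, by proposition 2.2 and theorem 1.3. \qed
\enddemo

\vglue 1.5pc
\centerline{\bf \S3. Essential spheres and the upper bound}
\medskip

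In this section we show that corollary 2.3 is sharp outside the exceptional case of definition 1.1. We start with $\mu=0$, which corresponds to the Jordan gaps of [AHV].

\proclaim{Lemma 3.1} If $\mu=0$ then $\Gamma$ is not finitely generated.
\endproclaim

\demo{Proof} Suppose that $m_d=0$ and $d<r$. The blocks $(i,j)$ with $j<d<i$ are divisible by $x^2$. Hence the map that keeps the blocks with $i,j>d$, and reduces them modulo $x^2$, is multiplicative. Write its determinant as $\alpha(g)(1+\beta(g)x)$. Then $\beta$ is a homomorphism from $\Gamma$ onto the additive group of $R$, which is not finitely generated. \qed
\enddemo

For the rest of the section we assume that $\mu\geq1$. We fix $d<r$ and set $a=m_d$. Let $P$ be the closed cocompact subgroup of those $g\in\bold C(k)$ for which $g_d$ is upper triangular. By lemma 1.4, $P$ contains Abels' group of size $a+2$, whose rows and columns we number $0,\ldots,a+1$.

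We first construct large $a$-spheres in this subgroup. Geometrically they are intersections of apartments with a horosphere. Cycles of this kind, and their projections to products of trees, are familiar from the study of solvable arithmetic groups ([Ab-Br],[Bu],[Sc]). Our task is to show that they remain essential in the larger group $P$.

Let $\frak S$ be the group of permutations of $\{0,\ldots,a+1\}$, generated by the transpositions $s_i=(i,i+1)$, $0\leq i\leq a$.

\proclaim{Lemma 3.2} There are upper unitriangular matrices $n_w\in GL_{a+2}(k)$, $w\in\frak S$, such that for all $w$ and $i$:
\roster
\item"{(1)}" $n_w^{-1}n_{ws_i}$ differs from the identity only in the entry $(i,i+1)$.
\item"{(2)}" $n_w$ and $n_1$ have the same $(i,i+1)$ entry if and only if $w$ preserves $\{i+1,\ldots,a+1\}$.
\endroster
\endproclaim

\demo{Proof} For a matrix $g$ with no vanishing minors, write $gw=n_wb_w$ with $b_w$ lower triangular. Then $n_w^{-1}n_{ws_i}=b_ws_ib_{ws_i}^{-1}$ lies in the parabolic subgroup generated by $s_i$ and the lower triangular matrices. This gives (1).

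The $(i,i+1)$ entry of $n_w$ is a quotient of two minors of $g$, both on the columns $w\{i+1,\ldots,a+1\}$. The numerator uses the rows $i,i+2,\ldots,a+1$, and the denominator uses the rows $i+1,\ldots,a+1$. Distinct sets of columns give distinct rational functions of $g$, so (2) holds for a generic $g$. \qed
\enddemo

We fix these matrices, and an integer $\kappa\geq2$ that exceeds the valuations of all the non-zero differences between their entries. Let $\ell>\kappa$ be an integer. Let $n_w^\ell$ be obtained from $n_w$ by multiplying each entry $(i,j)$ by $\varpi^{-\ell(j-i)}$. This operation is conjugation by a diagonal matrix, so it preserves (1) and (2). Let $c_i(w)$ be the $(i,i+1)$ entry of $n_w^\ell$, and set
$$B_i=c_i(1)+\varpi^{\kappa-\ell}\Cal O.$$
Then $c_i(w)\in B_i$ if and only if $w$ preserves $\{i+1,\ldots,a+1\}$. Also, $c_i(ws_j)=c_i(w)$ for $j\neq i$.

Consider the $a$-simplex
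$$\Delta=\{(h_0,\ldots,h_a)\in\Bbb R^{a+1}\mid h_0+\ldots+h_a=0,\ h_i\leq\ell\}.$$
We triangulate it by the hyperplanes on which a sum $h_i+\ldots+h_j$ is an integer. The vertices are the integer points of $\Delta$, and with such a point we associate the matrix
$$t(h)=diag(1,\varpi^{h_0},\varpi^{h_0+h_1},\ldots,\varpi^{h_0+\ldots+h_{a-1}},1).$$
Let $\Sigma$ be obtained from $\frak S\times\Delta$ by identifying $(w,h)$ with $(ws_i,h)$ whenever $h_i=\ell$. It is a subdivision of the Coxeter complex of $\frak S$, and hence an $a$-sphere. We call $\{w\}\times\Delta$ the {\it sheet} $w$.

For each vertex of $\Sigma$ we choose a representative $(w,h)$, and map the vertex to $n_w^\ell\, t(h)\in P$. If $h_i=\ell$, then
$$\big(n_w^\ell t(h)\big)^{-1}\,n_{ws_i}^\ell t(h)=n_w^{-1}n_{ws_i}.$$
So a change of representative multiplies the image on the right by an element of a finite set that does not depend on $\ell$. Consequently, there is a compact set $\Omega_0$, independent of $\ell$, such that the fundamental cycle of $\Sigma$ (with its vertices ordered) maps to an $a$-cycle $\zeta_\ell$ in $\Cal R_{\Omega_0}(P)$.

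To detect $\zeta_\ell$ we use two functions on $P$. Let $t_1(g),\ldots,t_a(g)$ be the diagonal entries of $g_d$, and define
$$\xi(g)=(\text{last row of }u_d(g))\,g_{d+1}^{-1}\in V_{d+1}^*,$$
$$\eta(g)=t_1(g)^{-1}(\text{first column of }v_d(g))\in V_{d+1}.$$
At $n_w^\ell t(h)$ their values are $c_a(w)e^*$ and $c_0(w)e$. By (1.1),
$$\xi(gg')=\xi(g)+t_a(g)\,\xi(g')\,g_{d+1}^{-1},\qquad \eta(gg')=\eta(g)+t_1(g)^{-1}g_{d+1}\,\eta(g').$$
We regard $\xi$ and $\eta$ as 0-cochains, and form cup products using the pairing of $V_{d+1}^*$ with $V_{d+1}$. The factors $g_{d+1}$ cancel, and we get
$$(\delta\xi\cup\delta\eta)(g',g,g'')=-\frac{t_a(g)}{t_1(g)}\ \xi(g^{-1}g')\,\eta(g^{-1}g''). \tag 3.1$$

\proclaim{Proposition 3.3} If $a=m_d\geq2$, then $\Gamma$ is not of type $FP_{a+1}$.
\endproclaim

\demo{Proof} We fix a compact set $\Omega\supset\Omega_0$. By theorem 1.3 it suffices to show that $\zeta_\ell$ is not a boundary in $\Cal R_\Omega(P)$ when $\ell$ is large.

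For $1\leq i\leq a-1$, the group $P$ acts on $k$ by the affine maps
$$y\mapsto \big(t_i(g)\,y+(g_d)_{i,i+1}\big)/t_{i+1}(g),$$
and hence on the tree of balls in $k$. Let $\beta_i(g)$ be the image of the ball $\Cal O$ under $g$. We set $f_i(g)=1$ if $\beta_i(g)\subset B_i$, and $f_i(g)=0$ otherwise. Define a $k$-valued $a$-cochain by
$$\omega=\delta f_1\cup\ldots\cup\delta f_{a-1}\cup\xi\cup\delta\eta.$$
Its coboundary is $\pm\,\delta f_1\cup\ldots\cup\delta f_{a-1}\cup\delta\xi\cup\delta\eta$.

Suppose that $\delta\omega$ is non-zero on a simplex of $\Cal R_\Omega(P)$. For each $i$, the balls $\beta_i(g)$ at the vertices of the simplex are at bounded distance from each other in the tree. Some of them are contained in $B_i$ and some are not, so all of them are at bounded distance from $B_i$. Hence $\nu(t_{i+1}(g)/t_i(g))\geq\ell-c$ at every vertex, where $c$ does not depend on $\ell$. It follows that $\nu(t_a(g)/t_1(g))\geq(a-1)(\ell-c)$.

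The functions $\xi$ and $\eta$ are bounded on $\Omega$, and $a\geq2$. So by (3.1), for large $\ell$ the cochain $\delta\omega$ takes values in $\Cal O$ on all of $\Cal R_\Omega(P)$. Therefore $\omega$ takes values in $\Cal O$ on all the boundaries in this complex.

It remains to compute $\omega(\zeta_\ell)$. We have $\beta_i(n_w^\ell t(h))=c_i(w)+\varpi^{-h_i}\Cal O$. So $f_i=1$ at the vertex $(w,h)$ if and only if $w$ preserves $\{i+1,\ldots,a+1\}$ and $h_i\leq\ell-\kappa$. This condition does not depend on the representative of the vertex. The permutations that preserve these sets for all $1\leq i\leq a-1$ are $1$, $s_0$, $s_a$ and $s_0s_a=s_as_0$.

Hence the simplices that contribute to $\omega(\zeta_\ell)$ lie in the subcomplex $Z$ of these four sheets that is given by
$$\ell-\kappa\leq h_i\leq\ell-\kappa+1,\qquad 1\leq i\leq a-1.$$
In each sheet, a fiber of the map $(h_1,\ldots,h_{a-1})$ is a segment that joins the face $h_0=\ell$ to the face $h_a=\ell$. The four segments close up to a circle, so $Z$ is the product of an $(a-1)$-cube and a circle. The cocycle $\delta f_1\cup\ldots\cup\delta f_{a-1}$ represents the pullback of a generator of the top cohomology of the cube relative to its boundary.

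The function $\eta$ changes only across the faces $h_0=\ell$, and $\xi$ changes only across the faces $h_a=\ell$. No simplex of $Z$ meets faces of both kinds, because $h_0+h_a<0$ on $Z$. So $\xi\cup\delta\eta$ is a cocycle on $Z$, and $\omega(\zeta_\ell)$ is, up to sign, its value on the circle. Along the circle $\eta$ jumps twice, by opposite amounts, once where $\xi=c_a(1)e^*$ and once where $\xi=c_a(s_a)e^*$. Thus
$$\omega(\zeta_\ell)=\pm\big(c_a(1)-c_a(s_a)\big)\big(c_0(1)-c_0(s_0)\big).$$
By lemma 3.2 this is $\varpi^{-2\ell}$ times a fixed non-zero element of $k$, up to sign. It is not in $\Cal O$ when $\ell$ is large. \qed
\enddemo

\proclaim{Proposition 3.4} If $m_d=m_{d+1}=1$, then $\Gamma$ is not of type $FP_2$.
\endproclaim

\demo{Proof} Now $a=1$, the functions $\xi$ and $\eta$ take values in $k$, and $\Sigma$ is a subdivided hexagon. Let $f$ and $f'$ be the indicator functions of $\xi^{-1}(B_1)$ and $\eta^{-1}(B_0)$. Fix a compact set $\Omega\supset\Omega_0$. By (3.1), $\delta\xi\cup\delta\eta$ is bounded on $\Cal R_\Omega(P)$. On a simplex where $\delta f\cup\delta f'\neq0$, its valuation is less than $2(\kappa-\ell)$. So for large $\ell$ there is no such simplex, and $f\cup\delta f'$ is a cocycle on $\Cal R_\Omega(P)$.

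Along $\Sigma$ the function $f'$ jumps twice: between the sheets $1$ and $s_0$, where $f=1$, and between the sheets $s_1$ and $s_1s_0$, where $f=0$. The cocycle therefore has the value $\pm1$ on $\zeta_\ell$. Hence $P$ is not of type $CP_2$, and theorem 1.3 applies. \qed
\enddemo

\vglue 1.5pc
\centerline{\bf \S4. Jordan blocks of multiplicity one}
\medskip

Sections 2 and 3 leave open the case in which $\mu=1$ and no two consecutive multiplicities are both 1. We prove that in this case $\Gamma$ is finitely presented and not of type $FP_3$. For the first claim we use Abels' criterion.

\proclaim{Theorem 4.1 ([Ab], chapter VI)} Let $\bold B=\bold T\ltimes\bold U$, where $\bold T$ is a split $k$-torus and $\bold U$ is a unipotent $k$-group with Lie algebra $\frak u$. The group $\bold B(k)$ is compactly presented if and only if both of the following hold:
\roster
\item"{(1)}" $0$ does not lie on the segment between any two (possibly equal) weights of $\bold T$ on $H_1(\frak u)=\frak u/[\frak u,\frak u]$.
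\item"{(2)}" $0$ is not a weight of $\bold T$ on $H_2(\frak u)$.
\endroster
\endproclaim

We apply it to the Borel subgroup $\bold B$ of $\bold C$ in which all the matrices $g_d$ are upper triangular, with $\bold T$ the diagonal torus of $\bold L$.

\proclaim{Lemma 4.2} If $\mu\geq1$, then $0$ is not a weight of $\bold T$ on $H_1(\frak u)$ or on $H_2(\frak u)$.
\endproclaim

\demo{Proof} We may work over the algebraic closure $\bar k$. Let $X=GL(M)/\bold C$ be the conjugacy class of the nilpotent matrix $x$. Write $H^i(\bold B)$ and $H^i(\bold C)$ for rational cohomology with trivial coefficients. Then
$$H^i(\frak u)^{\bold T}\ \cong\ H^i(\bold B)\ \cong\ H^i(\bold C)\ \cong\ H^i(X,\Cal O_X)^{GL(M)}.$$
The first isomorphism is in [Ho]. The second is restriction from a connected group to a Borel subgroup ([CPSK], theorem 2.1). The third comes from the spectral sequence for induction ([Ja], I.4.5 and I.5.12), since $GL(M)$ is linearly reductive. It is therefore enough to show that $H^i(X,\Cal O_X)=0$ for $i=1,2$.

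By the theorem of Kraft and Procesi [Kr-Pr], the affine variety $\bar X$ is Cohen-Macaulay. Let $Z=\bar X\setminus X$. For $i\geq1$ we have $H^i(X,\Cal O_X)=H^{i+1}_Z(\bar X,\Cal O_{\bar X})$, and this vanishes when $i+1$ is less than the codimension of $Z$. We show that the codimension is at least 4.

Let $q_d=m_d+\ldots+m_r$. Then $\dim\ker x^d=q_1+\ldots+q_d$ and $\dim\bold C=\sum q_d^2$. Let $q_d+\epsilon_d$ be the corresponding numbers for one of the finitely many conjugacy classes in $Z$. The partial sums $\epsilon_1+\ldots+\epsilon_d$ are non-negative, vanish for $d\geq r$, and are not all zero. So the codimension of this class is
$$2\sum_d q_d\epsilon_d+\sum_d\epsilon_d^2\ =\ 2\sum_{d<r}m_d(\epsilon_1+\ldots+\epsilon_d)+\sum_d\epsilon_d^2\ \geq\ 2\mu+2\ \geq\ 4. \qed$$
\enddemo

\proclaim{Proposition 4.3} Suppose that $\mu\geq1$, and that there is no $d<r$ with $m_d=m_{d+1}=1$. Then $\Gamma$ is finitely presented.
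\endproclaim

\demo{Proof} The subgroup $\bold B(k)$ is cocompact in $\bold C(k)$. By theorems 1.3 and 4.1 and lemma 4.2, we only have to check that no two non-zero weights on $H_1(\frak u)$ point in opposite directions.

Let $\chi_{d,1},\ldots,\chi_{d,m_d}$ be the characters of $\bold T$ on $V_d$. A non-zero weight on $\frak u$ is a difference of two of the characters $\chi_{d,i}$. Its weight space is spanned by monomial maps $f$ from one cyclic summand of $M$ to a different one.

All the sizes $1,\ldots,r$ occur in $M$. A monomial map $J_j\to J_i$ is a composition of inclusions and projections between consecutive sizes, since multiplication by $x$ on $J_j$ factors through $J_{j-1}$. So if $f$ has degree at least 2, then $f=f'f''$ for maps $f',f''$ of positive degree between cyclic summands. The source and the target of $f$ are different, so $f''f'=0$ and $f=[f',f'']$.

Therefore the weights on $H_1(\frak u)$ come from degrees 0 and 1. Taking commutators with the strictly upper triangular matrices of degree 0 leaves only
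$$\chi_{d,i}-\chi_{d,i+1},\qquad \chi_{d,m_d}-\chi_{d+1,1},\qquad \chi_{d+1,m_{d+1}}-\chi_{d,1}.$$
Two of these point in opposite directions only if $m_d=m_{d+1}=1$ for some $d$. \qed
\enddemo

\proclaim{Proposition 4.4} If $\mu=1$, then $H_3(\Gamma;\Bbb Z)$ is not finitely generated. In particular, $\Gamma$ is not of type $FP_3$.
\endproclaim

\demo{Proof} We work over $F$, and choose $j<r$ with $m_j=1$. The inclusion $\theta:\frak n\to E$ is an $E$-valued 1-form on $\frak n$, and $d\theta=-\theta\wedge\theta$. Its components of degree 1 are the closed matrix-valued forms $u_i$ and $v_i$. For $i\geq2$ let $z_i$ be the coefficient of $x$ in the block $(i,i)$ of $\theta$, and let $y$ be the constant term of the block $(j,j+2)$. Components that involve an index larger than $r$ are zero. Omitting the wedge signs, we have
$$dz_i=-v_{i-1}u_{i-1}-u_iv_i,\qquad dy=-u_ju_{j+1}.$$

Let $\sigma_i=tr(u_iv_i)$. Then $d(tr\,z_i)=\sigma_{i-1}-\sigma_i$ and $\sigma_r=0$. So the 1-form $\beta=\sum_{i>j}tr\,z_i$ satisfies $d\beta=\sigma_j$. Since $m_j=1$, we have $\sigma_j=u_jv_j$, and the 3-form
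$$\tau=u_jz_{j+1}v_j+y\,v_{j+1}v_j$$
is scalar valued. Its differential is
$$d\tau=u_j(v_ju_j+u_{j+1}v_{j+1})v_j-u_ju_{j+1}v_{j+1}v_j=\sigma_j\sigma_j.$$
Hence $\gamma=\tau-\beta\sigma_j$ is closed. It is $\bold L$-invariant, so it defines a class in $H^3(\frak n)^{\bold L}=H^3(\bold C)$ [Ho]. Restricting this class to the abstract group $\Gamma$ gives a homomorphism $H_3(\Gamma;\Bbb Z)\to F$.

Let $\bold H$ be the Heisenberg group of the matrices (1.2) with $a=b=1$ and $g=1$, embedded in $\bold C$ as in the proof of lemma 1.4 (with $d=j$). Let $u,v,z$ be the coordinate forms on its Lie algebra. On this Lie algebra $y=0$, $\beta=z$ and $\tau=uzv$. So $\gamma$ restricts to the volume form $-2zuv$. By Nomizu's theorem [No], $\gamma$ takes a non-zero value $\gamma_0$ on the fundamental class of $\bold H(\Bbb Z)$.

For $0\neq\rho\in R$, the automorphism $(u,v,z)\mapsto(\rho u,v,\rho z)$ of $\bold H$ maps $\bold H(\Bbb Z)$ into $\Gamma$, and multiplies the volume form by $\rho^2$. The image of $H_3(\Gamma;\Bbb Z)$ in $F$ therefore contains all the elements $\rho^2\gamma_0$. These are unbounded in $k$, so the image is not finitely generated. \qed
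\enddemo

\vglue 1.5pc
\centerline{\bf \S5. Finiteness lengths of centralizers and automorphism groups}
\medskip

In section 2 we obtained a lower bound for the finiteness length of $\Gamma$, in section 3 an upper bound, and in section 4 we treated the case in which the two differ. We now combine these results and return to the groups $G_A$.

\proclaim{Theorem 5.1} Let $R$ be the ring of $S$-integers of a number field, where $S$ is a non-empty finite set of finite places. For every Jordan type $m$, the group $\bold C_m(R)$ has finiteness length $\phi(m)$.
\endproclaim

\demo{Proof} If $r=1$ the group is $GL_{m_1}(R)$, which is of type $F_\infty$. Let $r\geq2$. The group is of type $F_\mu$ by corollary 2.3. It is not of type $FP_{\mu+1}$ if $\mu=0$ (lemma 3.1), if $\mu\geq2$ (proposition 3.3), or if $\mu=1$ and two consecutive multiplicities are both 1 (proposition 3.4). In the remaining case it is of type $F_2$ and not of type $FP_3$, by propositions 4.3 and 4.4. \qed
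\enddemo

\proclaim{Theorem 5.2} Let $A$ be a square integer matrix with $\det A\neq0$. Both $Out(G_A)$ and $Aut(G_A)$ have finiteness length
$$\min\,\{\phi(m(\lambda)) \mid \text{$\lambda$ is an eigenvalue of $A$ that is not an algebraic unit}\},$$
where the minimum of the empty set is $\infty$. In particular, they are of type $F_\infty$ if and only if all the Jordan blocks of the non-unit eigenvalues have size 1.
\endproclaim

\demo{Proof} If $\det A=\pm1$, then all the eigenvalues are units and $G_A$ is polycyclic. In this case $Out(G_A)$ is arithmetic [Ba-Gr], so it is of type $F_\infty$, and so is $Aut(G_A)$.

If $|\det A|>1$ we apply proposition 1.2. For a unit $\lambda$ the group $\bold C_{m(\lambda)}(R_\lambda)$ is arithmetic, and hence of type $F_\infty$. For any other eigenvalue its finiteness length is given by theorem 5.1. \qed
\enddemo

\proclaim{Corollary 5.3} For every $n\geq0$, the metabelian Leary-Minasyan group
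$$\langle x_0,\ldots,x_{n+1},t \mid [x_i,x_j]=1,\ \ tx_it^{-1}=x_i^2\ \ (i\leq n),\ \ tx_{n+1}t^{-1}=x_0x_{n+1}^2\rangle$$
has an outer automorphism group that is of type $F_n$ and not of type $FP_{n+1}$.
\endproclaim

\demo{Proof} The only eigenvalue is 2. Its Jordan type is $(n,1)$, and $\phi(n,1)=n$. \qed
\enddemo

The exceptional case of definition 1.1 first occurs for $N=5$. If $A$ has the single eigenvalue 2, with Jordan blocks of sizes 2 and 1, then $Out(G_A)$ is finitely generated and not finitely presented. After a second block of size 2 is added, $Out(G_A)$ is finitely presented and not of type $FP_3$, and further blocks of size 2 do not change its finiteness length.

\vglue 1.5pc
\centerline{\bf References}
\medskip
{\parindent=0pt \parskip=3pt

[Ab] H. Abels, {\it Finite presentability of $S$-arithmetic groups. Compact presentability of solvable groups}, Lecture Notes in Math.\ 1261, Springer, 1987.

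[Ab-Ab] H. Abels and P. Abramenko, {\it On the homotopy type of subcomplexes of Tits buildings}, Adv.\ Math.\ 101 (1993).

[Ab-Br] H. Abels and K. S. Brown, {\it Finiteness properties of solvable $S$-arithmetic groups: an example}, J. Pure Appl.\ Algebra 44 (1987).

[Ab-Ti] H. Abels and A. Tiemeyer, {\it Compactness properties of locally compact groups}, Transform.\ Groups 2 (1997).

[AHV] N. Andrew, S. Hughes and M. Valiunas, {\it Outer automorphisms of HNN extensions of abelian groups}, arXiv:2610.28750.

[Ba-Gr] O. Baues and F. Grunewald, {\it Automorphism groups of polycyclic-by-finite groups and arithmetic groups}, Publ.\ Math.\ IH\'ES 104 (2006).

[Bi] R. Bieri, {\it Homological dimension of discrete groups}, 2nd ed., Queen Mary College Math.\ Notes, 1981.

[Bj] A. Bj\"orner, {\it The homology and shellability of matroids and geometric lattices}, in Matroid Applications, Cambridge Univ.\ Press, 1992.

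[Bo-Se1] A. Borel and J.-P. Serre, {\it Corners and arithmetic groups}, Comment.\ Math.\ Helv.\ 48 (1973).

[Bo-Se2] A. Borel and J.-P. Serre, {\it Cohomologie d'immeubles et de groupes $S$-arithm\'etiques}, Topology 15 (1976).

[Bu] K.-U. Bux, {\it Finiteness properties of soluble arithmetic groups over global function fields}, Geom.\ Topol.\ 8 (2004).

[CPSK] E. Cline, B. Parshall, L. Scott and W. van der Kallen, {\it Rational and generic cohomology}, Invent.\ Math.\ 39 (1977).

[Ge] R. Geoghegan, {\it Topological methods in group theory}, Grad.\ Texts in Math.\ 243, Springer, 2008.

[Ho] G. Hochschild, {\it Cohomology of algebraic linear groups}, Illinois J. Math.\ 5 (1961).

[Ja] J. C. Jantzen, {\it Representations of algebraic groups}, 2nd ed., Amer.\ Math.\ Soc., 2003.

[Kr-Pr] H. Kraft and C. Procesi, {\it Closures of conjugacy classes of matrices are normal}, Invent.\ Math.\ 53 (1979).

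[No] K. Nomizu, {\it On the cohomology of compact homogeneous spaces of nilpotent Lie groups}, Ann.\ of Math.\ 59 (1954).

[Qu] D. Quillen, {\it Homotopy properties of the poset of nontrivial $p$-subgroups of a group}, Adv.\ Math.\ 28 (1978).

[Sc] E. Schesler, {\it The $\Sigma$-invariants of $S$-arithmetic subgroups of Borel groups}, Trans.\ Amer.\ Math.\ Soc.\ 376 (2023).

[Ti] A. Tiemeyer, {\it A local-global principle for finiteness properties of $S$-arithmetic groups over number fields}, Transform.\ Groups 2 (1997).

[Wi] S. Witzel, {\it Abels's groups revisited}, Algebr.\ Geom.\ Topol.\ 13 (2013).

}

\enddocument
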